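\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Special K\"ahler structures with prescribed singularities on Riemann surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
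\maketitle

\begin{abstract}
Haydys and Xu found two inequalities satisfied by the orders of the singularities of a special K\"ahler structure on a compact Riemann surface, and showed that they are sufficient for existence on the sphere.
We prove that, for a suitable position of the singular points, they are sufficient on \emph{every} compact Riemann surface of genus $\gamma\ge 2$ once the expected number $\nu$ of zeros and poles of the cubic form is at least $2\gamma$.
If there are no poles, $\nu>3\gamma/2$ is enough.
For arbitrary singularities we compute the dimension of the locus of Riemann surfaces carrying such a structure.
In genus two we determine exactly which singularities occur on every surface.
\end{abstract}

\section{Introduction}

We begin with the structure whose existence is in question.

\begin{defn}[\cite{Freed}]
An \emph{(affine) special K\"ahler structure} on a Riemann surface with complex structure $I$ is a pair $(g,\nabla)$. Here $g$ is a K\"ahler metric and $\nabla$ is a flat torsion-free connection which preserves the K\"ahler form and satisfies $d^\nabla I=0$.
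\end{defn}

The base of an algebraic integrable system carries such a structure away from the discriminant.
The difference between $\nabla$ and the Levi-Civita connection is encoded in a holomorphic cubic differential $\Xi$, the \emph{associated cubic form}~\cite{Freed}.
By a theorem of Lu~\cite{Lu}, a structure with $\Xi\not\equiv0$ on a compact surface must have singularities.
As in~\cite{HX}, we only consider structures with isolated singularities for which $\Xi$ is meromorphic and non-zero.
Such singularities are of two kinds~\cite{Haydys,CH}.
Let $z$ be a coordinate centered at the singular point.
At a \emph{conical} singularity of order $\beta/2$, where $\beta\in\R$, the metric is asymptotic to a multiple of $|z|^\beta|dz|^2$.
At a \emph{logarithmic} singularity of order $\beta/2$, where $\beta\in\Z$, it is asymptotic to a multiple of $-|z|^\beta\log|z|\,|dz|^2$.

Fix integers $k\ge1$ and $0\le\ell\le k$, and a tuple $\fb=(\beta_1,\dots,\beta_k)\in\R^\ell\times\Z^{k-\ell}$.
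Let $\fp=(p_1,\dots,p_k)$ be distinct points of a compact Riemann surface $\Sigma$ of genus $\gamma$.
Following~\cite{HX}, write $\cM_k^\ell(\fp,\fb)$ for the set of special K\"ahler structures on $\Sigma\setminus\{p_1,\dots,p_k\}$, up to scale, whose singularity at $p_j$ has order $\beta_j/2$ and is conical for $j\le\ell$ and logarithmic for $j>\ell$.
Put
\[
m_j:=\begin{cases}\lfloor\beta_j\rfloor&\text{if }j\le\ell,\\ \beta_j-1&\text{if }j>\ell,\end{cases}
\qquad\qquad e:=6\gamma-6-\sum_{j=1}^k m_j.
\]
Haydys and Xu~\cite{HX} established a correspondence between special K\"ahler structures and pairs formed by a hyperbolic metric and a cubic differential.
They deduced that $\cM_k^\ell(\fp,\fb)$ can be non-empty only if
\begin{equation}\label{Eq_Adm}
\beta_1+\dots+\beta_k>4\gamma-4\qquad\text{and}\qquad e\ge0.
\end{equation}
We call $\fb$ \emph{admissible} if \eqref{Eq_Adm} holds.
They also proved that admissibility is sufficient for $\gamma=0$ and gave a criterion for $\gamma=1$.
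For $\gamma\ge2$ they conjectured that each admissible $\fb$ is realized on \emph{some} Riemann surface~\cite[Sect.\,6]{HX}.

We ask on \emph{which} surfaces it is realized.
From now on $\gamma\ge2$, and $\fM_\gamma$ denotes the moduli space of compact Riemann surfaces of genus $\gamma$.

\begin{defn}
Let $\cS_\gamma^\ell(\fb)\subset\fM_\gamma$ be the set of those $\Sigma$ for which $\cM_k^\ell(\fp,\fb)\neq\varnothing$ for at least one $\fp$.
For admissible $\fb$, let $\mu$ be the tuple consisting of the non-zero numbers among $m_1,\dots,m_k$, followed by $e$ entries equal to $1$.
Denote by $\nu$ the length of $\mu$, and by $s$ the largest number of disjoint pairs of entries of $\mu$ with sum zero.
\end{defn}

Thus $\mu$ lists the expected orders of the zeros and poles of $\Xi$.
The points $p_j$ must be allowed to move: if $e<\gamma$, then $\cM_k^\ell(\fp,\fb)$ is empty for generic $\fp$, see Corollary~\ref{Cor_GenericPoints}.
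Our main result is the following.

\begin{thm}\label{Thm_Main}
Let $\fb$ be admissible and assume that
\[
2\nu>3\gamma+s.
\]
Then every compact Riemann surface of genus $\gamma$ carries a special K\"ahler structure with the prescribed singularities, that is, $\cS_\gamma^\ell(\fb)=\fM_\gamma$.
In particular, this is the case if $\nu\ge2\gamma$, and also if $\nu>3\gamma/2$ and all $m_j$ are non-negative.
\end{thm}

The proof is given in Section~\ref{Sect_Every}.
The next theorem, proved in Section~\ref{Sect_Locus}, covers all $\fb$.
It contains the conjecture of Haydys and Xu, and it shows that a lower bound on $\nu$ which is linear in $\gamma$ cannot be avoided.

\begin{thm}\label{Thm_Locus}
The set $\cS_\gamma^\ell(\fb)$ is non-empty if and only if $\fb$ is admissible.
In this case it is a constructible subset of $\fM_\gamma$ of codimension
\[
\max\{0,\ \gamma-\nu-\varepsilon\},
\]
where $\varepsilon=1$ if all entries of $\mu$ are positive multiples of $3$, and $\varepsilon=0$ otherwise.
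In particular, an admissible $\fb$ is realized on a generic Riemann surface if and only if $\nu+\varepsilon\ge\gamma$.
\end{thm}

In the last sentence ``generic'' cannot be replaced by ``every''.
We prove the following in Section~\ref{Sect_GenusTwo}.

\begin{thm}\label{Thm_GenusTwo}
Let $\gamma=2$ and let $\fb$ be admissible.
Then $\cS_2^\ell(\fb)=\fM_2$, except in the following situation: $\mu=(5,1)$ up to order, and either $e=0$ or the singularity with $m_j=5$ is logarithmic.
In this situation the Bolza surface $y^2=x^5-x$ does not belong to $\cS_2^\ell(\fb)$.
\end{thm}

By the results of~\cite{HX}, these theorems are statements about cubic differentials with prescribed zeros and poles.
Let us describe what is known in this direction.
Gendron and Tahar~\cite{GT} showed that all strata of cubic differentials in genus $\gamma\ge2$ are non-empty; the conjecture of~\cite{HX} in its original form already follows from this.
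The dimension of the image of a stratum in $\fM_\gamma$ was computed by Gendron~\cite{Gendron} for holomorphic $1$-forms, and by Bud~\cite{Bud} for meromorphic $1$-forms and for quadratic differentials with at most simple poles.
For differentials of any order, irreducible strata with at least $\gamma\ge3$ zeros and poles were treated by Barros, see the introduction of~\cite{Bud}.
Our proof of Theorem~\ref{Thm_Locus} adapts Bud's induction on the genus to cubic differentials.
Divisors with prescribed multiplicities in linear series on a generic curve are studied in~\cite{Ungureanu,Farkas}.

These results concern some surface or a generic one, whereas the point of Theorem~\ref{Thm_Main} is that no surface is excluded.
On a given $\Sigma$ the equation $\sum\mu_ip_i\sim3K_\Sigma$ always has solutions if $\nu\ge\gamma$.
The difficulty is that in all of them some of the points may coincide, and this does happen on the Bolza surface.
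We rule it out by studying the \emph{unweighted} sum $\sum p_i$ on the set of solutions.
We do not know whether the bound in Theorem~\ref{Thm_Main} can be lowered to $\nu>\gamma$ when $\gamma\ge3$, see Conjecture~\ref{Conj}.

\section{Preliminaries}\label{Sect_Prelim}

Throughout, $\Sigma$ is a compact Riemann surface of genus $\gamma\ge2$ with canonical bundle $K$.
Line bundles are written additively and identified with divisor classes.
``Generic'' means ``in a non-empty Zariski open subset''.

Let $H(\fp,\fb)$ be the set of non-zero meromorphic cubic differentials $\Xi$ which are holomorphic away from $\fp$ and satisfy $\ord_{p_j}\Xi\ge m_j$ for $j\le\ell$ and $\ord_{p_j}\Xi=m_j$ for $j>\ell$.
The only fact about special K\"ahler geometry that we need is the following.

\begin{thm}[{\cite[Sect.\,5]{HX}}]\label{Thm_HX}
The space $\cM_k^\ell(\fp,\fb)$ is non-empty if and only if $\sum\beta_j>4\gamma-4$ and $H(\fp,\fb)\ne\varnothing$.
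In this case the associated cubic form induces a bijection $\cM_k^\ell(\fp,\fb)\to H(\fp,\fb)/\R_{>0}$.
\end{thm}

By a \emph{type} we mean a tuple $a=(a_1,\dots,a_n)$ of non-zero integers with sum $6\gamma-6$; the order of the entries is immaterial.
A cubic differential has type $a$ if its divisor is $\sum a_ip_i$ with distinct points $p_i$.

\begin{lem}\label{Lem_Reduction}
Let $\fb$ be admissible.
\begin{enumerate}
\item[(i)] If $\Sigma$ carries a cubic differential of type $\mu$, then $\Sigma\in\cS_\gamma^\ell(\fb)$.
\item[(ii)] Each $\Xi\in H(\fp,\fb)$ has either type $\mu$ or a type of length less than $\nu$. Only finitely many types occur.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), place the points $p_j$ with $m_j\ne0$ at the corresponding zeros and poles, and the remaining $p_j$ at distinct points outside the divisor. Then apply Theorem~\ref{Thm_HX}.

For (ii), write the divisor of $\Xi$ as $\sum m_jp_j+E$, where $E$ is effective of degree $e$.
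This leaves finitely many types.
The support has at most $\nu$ points, and equality forces $E$ to be reduced and to avoid all $p_j$ with $m_j\neq0$.
\end{proof}

We turn to some classical facts about line bundles.
For $x\in\Sigma$ let $\kappa(x)\in H^0(K)^*$ be the evaluation at $x$ in some local coordinate.
For non-zero integers $w_1,\dots,w_t$, the differential of the map
\begin{equation}\label{Eq_AJ}
\Sigma^t\to\Pic\Sigma,\qquad(x_1,\dots,x_t)\mapsto\sum w_ix_i
\end{equation}
sends the $i$th coordinate vector to $w_i\kappa(x_i)$.
Hence Riemann--Roch yields the following.

\begin{lem}\label{Lem_Diff}
Let $x_1,\dots,x_t$ be distinct and put $D=\sum x_i$.
The differential of \eqref{Eq_AJ} at $(x_1,\dots,x_t)$ has rank $\gamma-h^1(D)$, and its kernel has dimension $h^0(D)-1$.\qed
\end{lem}

\begin{lem}[Martens]\label{Lem_Martens}
Let $r\ge0$. The line bundles $B$ of degree $t$ with $h^0(B)=r+1$ and $h^1(B)\ge1$ form a set of dimension at most $t-2r$.
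\end{lem}
\begin{proof}
The tangent space at $B$ annihilates the image of $H^0(B)\otimes H^0(K-B)\to H^0(K)$, see~\cite[Ch.\,IV, \S\S4--5]{ACGH}.
This multiplication has no zero divisors, so its image has dimension at least $h^0(B)+h^1(B)-1=\gamma-t+2r$.
\end{proof}

Call a line bundle $B$ \emph{ordinary} if $h^0(B)\,h^1(B)=0$, or equivalently if $h^0(B)=\max\{0,\deg B-\gamma+1\}$.
This is a Zariski open condition, and it is preserved by $B\mapsto K-B$.

\begin{lem}\label{Lem_Wronski}
If $B$ is ordinary and $c_1,\dots,c_b\in\Z$, then $B+\sum c_jx_j$ is ordinary for generic $(x_1,\dots,x_b)\in\Sigma^b$.
\end{lem}
\begin{proof}
By openness and induction we may assume $b=1$, and by duality $c_1\le0$.
Outside the zeros of the Wronskian, the sections of $B$ vanish at $x_1$ to the orders $0,1,\dots,h^0(B)-1$.
Hence $h^0(B+c_1x_1)=\max\{0,h^0(B)+c_1\}$, which is the required value.
\end{proof}

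\begin{cor}\label{Cor_GenericPoints}
Let $\fb$ be admissible, let $\Sigma$ be arbitrary, and let $\fp\in\Sigma^k$ be generic.
Then $\cM_k^\ell(\fp,\fb)\neq\varnothing$ if and only if $e\ge\gamma$.
In this case Theorem~\ref{Thm_HX} identifies $\cM_k^\ell(\fp,\fb)$ with an open dense subset of $S^{2(e-\gamma)+1}$.
\end{cor}
\begin{proof}
The bundle $L=3K-\sum m_jp_j$ has degree $e$.
By Lemma~\ref{Lem_Wronski}, $L$ and all $L-p_j$ are ordinary.
The set $H(\fp,\fb)$ is obtained from $H^0(L)\setminus\{0\}$ by removing the subspaces $H^0(L-p_j)$ with $j>\ell$.
\end{proof}

The last lemma of this section rests on a standard argument with theta groups.

\begin{lem}\label{Lem_Roots}
Let $c$ be an integer with $|c|\ge2$, and let $L,B_1,B_2$ be line bundles such that $c$ divides $\deg L$.
Then there is a line bundle $N$ with $cN\sim L$ such that $N+B_1$ and $N+B_2$ are both ordinary.
\end{lem}
\begin{proof}
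Identify the component of $\Pic\Sigma$ of degree $\deg L/c$ with the Jacobian $J$.
The solutions of $cN\sim L$ form a coset $T$ of the torsion subgroup $J[c]$.
Fix $y\in\Sigma$.
If $B$ is not ordinary, then $B+(\gamma-1-\deg B)y$ has a non-zero section: use $h^0(B)>0$ if $\deg B\le\gamma-1$, and $h^1(B)>0$ otherwise.
Hence those $N$ for which $N+B_i$ is not ordinary lie in a translate $\Theta_i$ of the theta divisor.

The line bundle $\mathcal A=\mathcal O_J\bigl(\Theta_1+(|c|-1)\Theta_2\bigr)$ defines $|c|$ times the principal polarization.
Therefore it has no base points, and its theta group, which is a central extension of $J[c]$, acts irreducibly on $H^0(\mathcal A)$, see~\cite[Prop.\,4.1.5 and Cor.\,6.4.3]{BL}.
The sections vanishing on $T$ form a proper invariant subspace, which must be zero.
Thus $T\not\subset\Theta_1\cup\Theta_2$.
\end{proof}

\section{Existence on an arbitrary compact Riemann surface}\label{Sect_Every}

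Let $a_1,\dots,a_n$ be non-zero integers, where $n\ge\gamma$, and let $L$ be a line bundle of degree $\sum a_i$ on $\Sigma$.
Consider the maps
\[
f\colon\Sigma^n\to\Pic^{\deg L}\Sigma,\quad f(p)=\sum a_ip_i,\qquad\qquad u\colon\Sigma^n\to\Pic^n\Sigma,\quad u(p)=\sum p_i.
\]
Put $F:=f^{-1}(L)$ and let $\Delta\subset\Sigma^n$ be the union of the diagonals $\{p_i=p_j\}$.
Our aim is to show that $F\not\subset\Delta$.

By Lemma~\ref{Lem_Diff} the proper map $f$ is surjective.
Each irreducible component of $F$ has dimension at least $n-\gamma$.
Moreover, for any morphism $v$ from $\Sigma^n$ to a projective manifold we have
\begin{equation}\label{Eq_Semicont}
\dim v(F)\ge\rk(f,v)-\gamma,
\end{equation}
where $\rk$ is the generic rank of the differential.
Indeed, the image of $(f,v)$ is an irreducible variety of dimension $\rk(f,v)$ which maps onto $\Pic^{\deg L}\Sigma$, and its fiber over $L$ is $v(F)$.

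Let $X$ be an irreducible component of $F$.
Declare two indices $i,j$ equivalent if $p_i=p_j$ everywhere on $X$, and call the equivalence classes \emph{clusters}.
The \emph{weight} of a cluster is the sum of the corresponding $a_i$, and a cluster is \emph{neutral} if its weight vanishes.
Denote by $z$ the number of neutral clusters and by $t$ the number of the remaining ones.
At a generic point of $X$, let $x_1,\dots,x_t$ be the positions of the non-neutral clusters. These points are distinct. Put
\[
D_X:=x_1+\dots+x_t,\qquad r:=h^0(D_X)-1.
\]

\begin{lem}\label{Lem_Clusters}
We have $r\ge n-\gamma-z$ and $h^1(D_X)\ge n-t-z$.
In particular, $h^1(D_X)\ge1$ if $X\subset\Delta$.
\end{lem}
\begin{proof}
Let $w_1,\dots,w_t$ be the non-zero weights and let $X'\subset\Sigma^t$ be the image of $X$ under $(x_1,\dots,x_t)$.
Then $X'$ lies in a fiber of \eqref{Eq_AJ}, so $\dim X'\le r$ by Lemma~\ref{Lem_Diff}.
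Since $X$ embeds in $X'\times\Sigma^z$, we obtain $n-\gamma\le r+z$.
The second inequality follows from $h^1(D_X)=r-t+\gamma$.
Finally, $X\subset\Delta$ means that $t+z<n$.
\end{proof}

We distinguish two cases according to how often a value is repeated among the $a_i$.
The first one works for any $L$.

\begin{prop}\label{Prop_FewRepeats}
Assume that no value occurs more than $\gamma$ times among $a_1,\dots,a_n$.
Let $s$ be the largest number of disjoint pairs $\{i,j\}$ with $a_i+a_j=0$.
If $2n>3\gamma+s$, then $F\not\subset\Delta$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{Eq_Lower}
\dim u(F)\ge\min\{n-\gamma,\gamma\}.
\end{equation}
Order the indices so that $a_1\le\dots\le a_n$. Then $a_i\ne a_{i+\gamma}$ whenever $i+\gamma\le n$.
Put $n_0=\min\{n,2\gamma\}$ and consider the multilinear map
\[
(\xi_1,\dots,\xi_{n_0})\mapsto(a_1\xi_1,\xi_1)\wedge\dots\wedge(a_{n_0}\xi_{n_0},\xi_{n_0}),\qquad \xi_i\in H^0(K)^*.
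\]
It does not vanish if $\xi_1,\dots,\xi_\gamma$ is a basis and $\xi_{i+\gamma}=\xi_i$.
The vectors $\kappa(x)$ span $H^0(K)^*$, so it is also non-zero for some choice $\xi_i=\kappa(p_i)$.
Hence $\rk(f,u)\ge n_0$, and \eqref{Eq_Lower} follows from~\eqref{Eq_Semicont}.

Now let $X\subset\Delta$ be a component of $F$, and let $t'$ be the number of its non-neutral clusters with more than one element.
By Lemmas~\ref{Lem_Clusters} and~\ref{Lem_Martens}, the class of $D_X$ varies in a set of dimension at most $t-2r$.
The divisor $\sum p_i-D_X$ is a fixed linear combination of the positions of $t'+z$ clusters.
Therefore
\[
\dim u(X)\le t-2r+t'+z\le t+t'+3z-2(n-\gamma).
\]
Each neutral cluster has at least two elements, and at most $s$ of them have exactly two.
Counting indices, we get $n\ge t+t'+3z-s$, and thus
\begin{equation}\label{Eq_Upper}
\dim u(X)\le2\gamma-n+s.
\end{equation}
The right-hand side is less than $n-\gamma$ by hypothesis.
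If $n>2\gamma$, it is also less than $\gamma$, because then $s\le n/2<n-\gamma$.
Comparing \eqref{Eq_Lower} with \eqref{Eq_Upper}, we see that some component of $F$ is not contained in $\Delta$.
\end{proof}

If a value is repeated more often, the corresponding points move in a linear system, along which $u$ is constant, and \eqref{Eq_Lower} may fail.
In this case we use that $L=3K$, and we look for a single point of $F$ at which $\sum p_i$ is non-special and free of base points.

\begin{prop}\label{Prop_ManyRepeats}
Assume that $L=3K$ and that some value occurs at least $\gamma$ times among $a_1,\dots,a_n$.
If $2n\ge3\gamma$, then $F\not\subset\Delta$.
\end{prop}
\begin{proof}
Write $(a_1,\dots,a_n)=(c,\dots,c,c_1,\dots,c_b)$, where $c$ is repeated $M\ge\gamma$ times and $b\ge0$.
Let $Q$ be the set of those $j$ for which $c_j/c$ is a negative integer.
By the existence theorem of Brill--Noether theory~\cite[Ch.\,V, Thm.\,1.1]{ACGH}, there is a line bundle $P$ on $\Sigma$ with
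\[
h^0(P)\ge2,\qquad\deg P=\lfloor(\gamma+3)/2\rfloor\le n-\gamma+1.
\]

\emph{Step 1. There are distinct points $y_1,\dots,y_b$ and a line bundle $N$ of degree $M$ such that}
\begin{enumerate}
\item[(a)] $cN+\sum c_jy_j\sim3K$;
\item[(b)] \emph{$N+\sum y_j-P$ is ordinary;}
\item[(c)] \emph{$N-y_j$ is ordinary for each $j\in Q$.}
\end{enumerate}

Suppose that $c=\pm1$. Then (a) determines $N$ in terms of the $y_j$.
The bundles $3cK$ and $3cK-P$ are ordinary, since their degrees are negative if $c=-1$ and greater than $2\gamma-2$ if $c=1$.
By Lemma~\ref{Lem_Wronski}, (b) and (c) hold for generic $y_1,\dots,y_b$.

Suppose that $|c|\ge2$, and choose any distinct points $y_1^0,\dots,y_b^0$.
Lemma~\ref{Lem_Roots} gives $N^0$ with $cN^0\sim3K-\sum c_jy_j^0$ such that
\[
N^0+\sum_{j=1}^b y_j^0-P\qquad\text{and}\qquad B:=N^0+\sum_{j\in Q}\frac{c_j}{c}\,y_j^0
\]
are ordinary.
Keep $y_j=y_j^0$ for $j\notin Q$, choose $(y_j)_{j\in Q}$ generic, and put $N:=B-\sum_{j\in Q}(c_j/c)\,y_j$.
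Then (a) holds by construction, (b) by openness, and (c) by Lemma~\ref{Lem_Wronski}.

\medskip
\emph{Step 2. There is a component $X$ of $F$ without neutral clusters such that $h^1(\sum p_i-P)=0$ at a generic point of $X$.}

We have $h^0(N)\ge M-\gamma+1\ge1$, whereas $h^0(N-y_j)=M-\gamma$ for $j\in Q$ by (c).
Hence there is a divisor $q_1+\dots+q_M\in|N|$ which avoids all $y_j$ with $j\in Q$.
By (a), the point $(q_1,\dots,q_M,y_1,\dots,y_b)$ lies in $F$. Let $X$ be a component through it.

Coordinates belonging to one cluster of $X$ agree at this point.
Since the $y_j$ are distinct, the weight of a cluster is either $\rho c$ with $\rho\ge1$, or $c_j+\rho c$ with $\rho\ge0$.
In the second case $\rho=0$ if $j\in Q$.
Thus no weight vanishes.
The bundle in (b) has degree at least $\gamma-1$, so its $h^1$ is zero.
The remaining claim follows by semicontinuity.

\medskip
\emph{Step 3. The component $X$ is not contained in $\Delta$.}

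Assume the contrary, and let $D=\sum p_i$ at a generic point of $X$.
The divisor $D-D_X$ is effective of degree $n-t\ge1$. Let $q$ be a point of it.
Since $z=0$, Lemma~\ref{Lem_Clusters} yields
\[
h^1(D-q)\ge h^1(D_X)-(n-t-1)\ge1.
\]
On the other hand, $P-q$ has a non-zero section, and so $h^1(D-q)\le h^1(D-P)=0$.
This is a contradiction.
\end{proof}

Taken together, the two propositions give the following statement about cubic differentials.

\begin{thm}\label{Thm_Cubic}
Let $a$ be a type of length $n$, and let $s$ be the largest number of disjoint pairs of its entries with sum zero.
If $2n>3\gamma+s$, in particular if $n\ge2\gamma$, then every compact Riemann surface of genus $\gamma$ carries a cubic differential of type $a$.
\end{thm}
\begin{proof}
Apply Proposition~\ref{Prop_FewRepeats} or Proposition~\ref{Prop_ManyRepeats} with $L=3K$.
Since $\sum a_i\ne0$, we have $s\le(n-1)/2$. Hence $n\ge2\gamma$ implies $2n-s\ge(3n+1)/2>3\gamma$.
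\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Main}}]
Apply Theorem~\ref{Thm_Cubic} to $\mu$ and use Lemma~\ref{Lem_Reduction}\,(i).
If all $m_j$ are non-negative, then $s=0$.
\end{proof}

\begin{example}\label{Ex_Sharp}
The coefficient $3/2$ in Proposition~\ref{Prop_FewRepeats} is optimal.
Let $\Sigma$ be hyperelliptic of odd genus, and let $L$ be $\gamma$ times the hyperelliptic pencil.
Take $\gamma$ entries equal to $1$, $(\gamma-3)/2$ entries equal to $2$, and one entry equal to $3$.
Then $s=0$ and $2n=3\gamma-1$.
Each divisor in $|L|$ is a sum of fibers of the double cover, so its points of multiplicity $3$ come in pairs.
Hence $F\subset\Delta$.
\end{example}

\section{The locus of Riemann surfaces carrying prescribed singularities}\label{Sect_Locus}

For a type $a$ of length $n$, let $Z_\gamma(a)$ be the moduli space of tuples $(\Sigma,p_1,\dots,p_n)$, where the $p_i$ are distinct and $\sum a_ip_i\sim3K$.
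A point of $Z_\gamma(a)$ is called a \emph{cube} if the corresponding cubic differential is the third power of a holomorphic $1$-form.
By~\cite[Thm.\,1.1]{BCGGM}, $Z_\gamma(a)$ is a smooth orbifold, and its local dimension is
\begin{equation}\label{Eq_DimStrata}
2\gamma-2+n\ \text{ at cubes},\qquad\qquad 2\gamma-3+n\ \text{ at all other points}.
\end{equation}
This remains true if zero entries are allowed in $a$, since each of them adds a free point.

We say that a point of $Z_\gamma(a)$ is \emph{good} if it is not a cube and $h^0(\sum p_i)=\max\{1,n-\gamma+1\}$.

\begin{lem}\label{Lem_Split}
Let $a$ be a type of length $n\ge\gamma$ such that $Z_\gamma(a)$ has a good point.
Write $a_n=a'+a''$ with non-zero integers $a',a''$.
Then $Z_\gamma(a_1,\dots,a_{n-1},a',a'')$ has a good point $(\Sigma,x_1,\dots,x_{n+1})$ with $h^1(x_1+\dots+x_n)=0$.
\end{lem}
\begin{proof}
Let $(\Sigma,p_1,\dots,p_n)$ be good, and consider the map \eqref{Eq_AJ} on $\Sigma^{n+1}$ with the new weights.
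By Lemma~\ref{Lem_Diff}, its restriction to the hypersurface $\{x_n=x_{n+1}\}$ is a submersion at $(p_1,\dots,p_n,p_n)$.
Hence near this point the fiber over $3K$ is a manifold transverse to the hypersurface, and it contains arbitrarily close points with distinct coordinates.
These satisfy $h^1(x_1+\dots+x_n)=0$ by semicontinuity.
If a sequence of them converging to $(p_1,\dots,p_n,p_n)$ consisted of cubes, then all $a_i$ would be positive multiples of $3$ and $\sum(a_i/3)p_i\sim K$, which is excluded.
\end{proof}

The degeneration in the next proof is the one used by Bud~\cite{Bud} for $1$-forms and quadratic differentials.

\begin{prop}\label{Prop_Good}
For every $\gamma\ge2$ and every type $a$, the space $Z_\gamma(a)$ has a good point.
\end{prop}
\begin{proof}
If $n>\gamma$, then two entries of $a$ have the same sign and can be merged.
By Lemma~\ref{Lem_Split} it is therefore enough to treat $n\le\gamma$ in each genus.
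We use induction on $\gamma$.

\medskip
\emph{Step 1. Genus two.}
On the surface $\Sigma_0$ given by $y^2=x^6+1$, the holomorphic cubic differential $(y-1)\,y^{-3}dx^3$ has a zero of order six at $p=(0,1)$.
Since $p$ is not a Weierstrass point, $(\Sigma_0,p)$ is a good point of $Z_2(6)$.

For $a=(a_1,a_2)$, consider all triples $(\Sigma,p_1,p_2)$ near $(\Sigma_0,p,p)$ with $a_1p_1+a_2p_2\sim3K$, where $p_1=p_2$ is allowed.
They are cut out by two equations in a manifold of dimension five, so they form a set of dimension at least three.
By \eqref{Eq_DimStrata}, those with $p_1=p_2$ form a set of dimension two.
Hence there are nearby solutions with $p_1\ne p_2$.
For them $h^0(p_1+p_2)\le h^0(2p)=1$.
In particular $p_1+p_2\not\sim K$, so they are not cubes.

\medskip
\emph{Step 2. A point in lower genus.}
Let $\gamma\ge3$ and $n\le\gamma$, and let $a_n$ be the largest entry.
Then $a_n\ge6(\gamma-1)/\gamma\ge4$. Put $w=a_n-6$.
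We claim that there is a point
\[
(\Sigma',p_1,\dots,p_{n-1},q)\in Z_{\gamma-1}(a_1,\dots,a_{n-1},w)
\]
which is not a cube and satisfies $h^0(p_1+\dots+p_{n-1})=1$.

If $w=0$, take a good point of $Z_{\gamma-1}(a_1,\dots,a_{n-1})$ and any further point $q$.
If $w\ne0$ and $n\le\gamma-1$, any good point will do.
Let $w\ne0$ and $n=\gamma$.
If $a_i=-w$ for all $i<n$, then $6\gamma-12=-(\gamma-2)w$, so that $w=-6$, which contradicts $a_n\ge4$.
We may thus assume $a_{n-1}+w\ne0$.
The claim then follows from Lemma~\ref{Lem_Split} applied to the type $(a_1,\dots,a_{n-2},a_{n-1}+w)$ in genus $\gamma-1$.

\medskip
\emph{Step 3. Attaching an elliptic curve.}
Let $(E,o)$ be an elliptic curve and let $p_n\in E$ be a point of order $a_n$.
Identifying $q$ with $o$, we obtain a stable curve $(\Sigma'\cup E,p_1,\dots,p_n)$ of compact type.
Let $U$ be the base of its Kuranishi family, a manifold of dimension $3\gamma-3+n$, and let $U_0\subset U$ be the hypersurface over which the node persists.
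The total space is smooth, and the elliptic components over $U_0$ form a divisor $\mathcal E$ in it.
Let $\omega$ be the relative dualizing sheaf and $\sigma_i$ the marked sections, and put
\[
\mathcal L:=\omega^{3}\Bigl(-\sum a_i\sigma_i+(3-a_n)\mathcal E\Bigr).
\]
On the two components of a fiber over $U_0$, this bundle restricts to
\[
3K_{\Sigma'}-\sum_{i<n}a_ip_i-wq\qquad\text{and}\qquad a_n(o-p_n).
\]
Both have degree zero.
Thus $\mathcal L$ defines a section of the family of Jacobians over $U$, and its zero locus $Y$ is locally cut out by $\gamma$ equations.
The central point lies in $Y$, and at this point $\dim Y\ge2\gamma-3+n$.

Up to a finite group action, $Y\cap U_0$ is locally the product of $Z_{\gamma-1}(a_1,\dots,a_{n-1},w)$ with the one-dimensional family of elliptic curves with a point of order $a_n$.
By \eqref{Eq_DimStrata} it has dimension $2\gamma-4+n$.
Consequently, the germ of $Y$ has dimension exactly $2\gamma-3+n$ and is not contained in $U_0$.
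The nearby points of $Y\setminus U_0$ belong to $Z_\gamma(a)$, and by \eqref{Eq_DimStrata} they are not cubes.

Finally, the sections of the dualizing sheaf of $\Sigma'\cup E$ form the space $H^0(K_{\Sigma'})\oplus H^0(K_E)$.
By Step~2, the points $p_1,\dots,p_n$ impose independent conditions on it.
This is an open condition on $U$, and on a smooth fiber it means that $h^0(\sum p_i)=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_Locus}}]
Admissibility is necessary by Theorem~\ref{Thm_HX}, so let $\fb$ be admissible.
Whether a cubic differential lies in $H(\fp,\fb)$ for some $\fp$ depends only on its type.
By Lemma~\ref{Lem_Reduction}, $\cS_\gamma^\ell(\fb)$ is therefore the union of the images in $\fM_\gamma$ of $Z_\gamma(\mu)$ and of finitely many $Z_\gamma(a)$ with $a$ of length less than $\nu$.
Hence it is constructible, and by \eqref{Eq_DimStrata}
\[
\dim\cS_\gamma^\ell(\fb)\le\min\{3\gamma-3,\ 2\gamma-3+\nu+\varepsilon\}.
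\]

By Proposition~\ref{Prop_Good}, $Z_\gamma(\mu)$ has a good point.
By Lemma~\ref{Lem_Diff}, the fiber of $Z_\gamma(\mu)\to\fM_\gamma$ has dimension $\max\{0,\nu-\gamma\}$ at this point.
Thus the image has dimension at least $\min\{3\gamma-3,2\gamma-3+\nu\}$.
This settles the case $\varepsilon=0$.

Let $\varepsilon=1$.
By~\cite[Thm.\,1.3]{Gendron}, see also the introduction of~\cite{Bud}, the surfaces carrying a holomorphic $1$-form with $\nu$ zeros of the orders $\mu_i/3$ form a locus of dimension $\min\{3\gamma-3,2\gamma-2+\nu\}$.
The third power of such a form has type $\mu$, so the upper bound is attained in this case too.
\end{proof}

\section{Riemann surfaces of genus two}\label{Sect_GenusTwo}

In this section $\gamma=2$, and $\iota$ denotes the hyperelliptic involution.
Let $\delta(\Sigma)$ be the number of non-Weierstrass points $p\in\Sigma$ with $6p\sim3K$.

\begin{prop}\label{Prop_GenusTwo}
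Every Riemann surface $\Sigma$ of genus two carries cubic differentials of all types other than $(5,1)$.
Moreover, $\delta(\Sigma)\le16$, and the type $(5,1)$ occurs on $\Sigma$ if and only if $\delta(\Sigma)<16$.
\end{prop}
\begin{proof}
We use the notation of Section~\ref{Sect_Every} with $L=3K$.
By Theorem~\ref{Thm_Cubic} we may assume $n\le3$.
If all $a_i$ are even, which includes the case $n=1$, take distinct Weierstrass points.
So assume that some $a_i$ is odd.

\medskip
\emph{Case 1: $n=2$.}
The type $(3,3)$ is realized by the third power of a $1$-form.
In the remaining cases $a_1\ne\pm a_2$ and $|a_1a_2|\ge5$, with equality only for $(5,1)$.
The Jacobian determinant of $f$ is $a_1a_2$ times that of $u$, and $u$ has degree two.
Hence $f$ has degree $2a_1^2a_2^2$.
By Lemma~\ref{Lem_Diff}, a curve in $F$ could only be $\Delta$ or the graph of $\iota$, but $f$ is non-constant on both.
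Thus $F$ is finite.

Let $(p,p)\in F$. Put $d=3$ if $p$ is a Weierstrass point, and $d=2$ otherwise.
In a suitable coordinate $\zeta$ at $p$, a basis of holomorphic $1$-forms has primitives $\zeta$ and $\zeta^d+O(\zeta^{d+1})$.
The first local equation of $F$ is solved by $(\zeta_1,\zeta_2)=(a_2\tau,-a_1\tau)$, and the second one becomes
\[
a_1a_2\bigl(a_2^{d-1}-(-a_1)^{d-1}\bigr)\tau^d+O(\tau^{d+1})=0.
\]
So $f$ has local degree $d$ at $(p,p)$, and $\Delta$ contributes $18+2\delta(\Sigma)$ to the degree of $f$.
Therefore
\[
18+2\delta(\Sigma)\le2a_1^2a_2^2,
\]
with equality if and only if $F\subset\Delta$.
For $a=(5,1)$ this is the second assertion of the proposition.
In particular $\delta(\Sigma)\le16$, so the inequality is strict for all other $a$.

\medskip
\emph{Case 2: $n=3$.}
Assume that $F\subset\Delta$ and let $X$ be a component.
Since $6x\sim3K$ has finitely many solutions, $X$ has two clusters.
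If one of them is neutral, then after renumbering
\begin{equation}\label{Eq_TypeI}
a=(c,-c,6)\qquad\text{and}\qquad p_3\text{ is constant on }X.
\end{equation}
Otherwise $D_X\sim K$ by Lemma~\ref{Lem_Clusters}.
Then the class $w_1x+w_2\,\iota x$ is independent of $x$, where $w_1,w_2$ are the weights, and so $w_1=w_2=3$.
After renumbering,
\begin{equation}\label{Eq_TypeII}
a_1=3\qquad\text{and}\qquad X=\{(\iota x,x,x)\mid x\in\Sigma\}.
\end{equation}
Note that at most one entry of $a$ equals $3$.

Suppose that $a$ is not of the form $(c,-c,6)$ in any order.
Then $F$ is the curve in \eqref{Eq_TypeII}, and the class $v=p_1+p_2$ is constant on $F$.
However, $(f,v)$ has rank three wherever $\kappa(p_1)$ and $\kappa(p_2)$ are independent.
This contradicts~\eqref{Eq_Semicont}.

Suppose that $a=(c,-c,6)$ with $c>0$ odd. Then $\{1,2\}$ is the only possible neutral cluster.
The projection $p_3\colon F\to\Sigma$ is onto, because $(p_1,p_2)\mapsto c(p_1-p_2)$ is onto.
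If $c\ne3$, all components are as in \eqref{Eq_TypeI}, which is a contradiction.
If $c=3$, choose a line bundle $\eta$ of order three and consider the set $\{p_1-p_2+2p_3\sim K+\eta\}$.
It is a union of components of $F$, it does not contain the curve in \eqref{Eq_TypeII}, and $p_3$ maps it onto $\Sigma$.
This is again a contradiction.
\end{proof}

\begin{example}[The Bolza surface]\label{Ex_Bolza}
The branch points of $y^2=x^5-x$ are the vertices of a regular octahedron.
Take the center of one of its eight faces, and choose a new coordinate $x$, vanishing there, in which the rotation of this face is $x\mapsto e^{2\pi i/3}x$.
After rescaling, the equation becomes $y^2=x^6+2\lambda x^3+1$ with $\lambda^2\ne1$.
Since
\[
(y-1-\lambda x^3)(y+1+\lambda x^3)=(1-\lambda^2)\,x^6,
\]
the holomorphic cubic differential $\bigl(y\mp(1+\lambda x^3)\bigr)\,y^{-3}dx^3$ vanishes to order six at $(0,\pm1)$.
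We obtain two points for each face, so $\delta=16$.
These sixteen points are known from the study of torsion points on this curve~\cite{BG}.
By Proposition~\ref{Prop_GenusTwo}, the Bolza surface has no cubic differential of type $(5,1)$.
\end{example}

\begin{proof}[\textbf{Proof of Theorem~\ref{Thm_GenusTwo}}]
If $\mu$ is not $(5,1)$ up to order, use Proposition~\ref{Prop_GenusTwo} and Lemma~\ref{Lem_Reduction}\,(i).
Otherwise $e\le1$, and $m_j=5$ for exactly one $j$.
If $e=1$ and $j\le\ell$, then all other $m_i$ vanish.
In this case let $p_j$ be a Weierstrass point; the cubic differential with divisor $6p_j$ lies in $H(\fp,\fb)$.
If $e=0$ or $j>\ell$, then each element of $H(\fp,\fb)$ is holomorphic and has order exactly five at $p_j$.
Thus it has type $(5,1)$, and Example~\ref{Ex_Bolza} applies.
\end{proof}

For instance, a generic surface of genus two carries a special K\"ahler structure whose only singularity is logarithmic of order $3$, but the Bolza surface does not.
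Here $\nu=\gamma$.
This suggests the following optimal form of Theorem~\ref{Thm_Main}.

\begin{conj}\label{Conj}
If $\fb$ is admissible and $\nu>\gamma$, then $\cS_\gamma^\ell(\fb)=\fM_\gamma$.
\end{conj}

We have proved this for $\gamma=2$, for $e\ge\gamma$, and for $2\nu>3\gamma+s$.
In the remaining range, Theorem~\ref{Thm_Locus} shows only that $\cS_\gamma^\ell(\fb)$ contains a non-empty Zariski open set.
By Example~\ref{Ex_Sharp}, a proof would have to use properties of $3K$ which an arbitrary line bundle does not have.

\end{document}
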